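\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fd}{\operatorname{fd}}

\title{Triangle Flips in Good Drawings:\\ Rerouting meets Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gioan's Theorem says that two good drawings of $K_n$ with the same rotation system can be transformed into each other by triangle flips. Aichholzer et al extended it to complete multipartite graphs. They showed that $O(n^{16})$ flips always suffice and that $\Omega(n^6)$ may be needed, and left the gap open. We close it: the answer is $\Theta(n^6)$.

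The argument does not use completeness. If two good drawings of a connected graph are related by flips at all, then $3\sum_f\binom{c(f)}2$ flips suffice, where $c(f)$ is the number of crossings on the edge $f$. A weighted form of the proof determines the worst case for every connected graph, up to an absolute constant factor: it is the number of matchings of size three.

Our one topological operation is to reroute an edge along the other two sides of a triangle, as Arroyo, McQuillan, Richter, and Salazar did in their study of convex drawings. We use it to sort the crossings along one edge at a time, taking the edges in a random order.
\end{abstract}

\section{Introduction}\label{sec:intro}

We first fix the objects to be compared. All graphs are simple and labelled, and all drawings are in the oriented sphere. A drawing is \emph{good} (or simple) if each edge is a simple arc that contains no vertex other than its ends, any two edges have at most one point in common, which is a common end or a proper crossing, and no three edges cross at one point. Every drawing below is good.

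\begin{definition}\label{df:flip}
Let $G$ be a connected graph.
\begin{enumerate}
\item Suppose a face of a drawing of $G$ is bounded by segments of three edges, and its three corners are crossings. The \emph{flip} at these three edges moves one of the segments across the opposite corner.
\item Drawings $D$ and $D'$ of $G$ are \emph{equivalent} if $D'$ is obtained from $D$ by flips and an orientation-preserving homeomorphism of the sphere. The least number of flips required is $\dist(D,D')$.
\item The \emph{flip diameter} $\fd(G)$ is the maximum of $\dist(D,D')$ over all pairs of equivalent drawings of $G$.
\end{enumerate}
\end{definition}

The \emph{rotation} at a vertex or a crossing is the clockwise order of the edge segments leaving it, each named by the vertex towards which it leads. A flip preserves the set of crossing pairs of edges and all the rotations. For dense graphs there is a remarkable converse, analogous to Ringel's theorem on arrangements of pseudolines \cite{ringel}. The first part below is due to Gioan \cite{gioan}; other proofs are in \cite{amrsGioan,schaefer}. The second part is due to Aichholzer, Chiu, Hoang, Hoffmann, Kyn\v{c}l, Maus, Vogtenhuber, and Weinberger \cite{multi}.

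\begin{theorem}[\cite{gioan,multi}]\label{th:gioan}\
\begin{enumerate}
\item Two drawings of $K_n$ with the same rotation at every vertex are equivalent.
\item Two drawings of a complete multipartite graph are equivalent if they have the same crossing pairs and the same rotation at every vertex and every crossing.
\end{enumerate}
\end{theorem}

How many flips does this take? For graphs with $n$ vertices, the algorithm in \cite{multi} uses $O(n^{16})$ flips. The same article shows that $\Omega(n^6)$ flips are sometimes necessary, and leaves open where the truth lies. We know of no earlier upper bound of order $n^6$, even for $K_n$.

Our first result applies to any two equivalent drawings. Let $c(f)$ be the number of edges crossing the edge $f$; it is the same in both drawings.

\begin{theorem}\label{th:main}
If $D$ and $D'$ are equivalent drawings of a connected graph $G$, then
\[
\dist(D,D')\le 3\sum_{f\in E(G)}\binom{c(f)}2 .
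\]
\end{theorem}

This shows that the lower bound of \cite{multi} has the correct order.

\begin{corollary}\label{co:gioan}
In the first part of Theorem \ref{th:gioan}, at most $n^6/16$ flips are needed, and some pairs of drawings require $\lfloor n/6\rfloor^6$. In the second part, at most $3n^6/16$ flips are needed, where $n$ is the number of vertices.
\end{corollary}

For an unbalanced or sparse graph, $n^6$ is far from the truth, and one may ask for the answer graph by graph. The three edges in a flip cross pairwise, so they form a matching. Let $t(G)$ be the number of matchings of size three in $G$. This obvious parameter turns out to be the right one. We make no attempt to optimize the constants.

\begin{theorem}\label{th:every}
For every connected graph $G$,
\[
\frac{t(G)}{972}\le \fd(G)\le 10^6\,t(G).
\]
\end{theorem}

The rerouting step behind these results resembles one in the work of Arroyo, McQuillan, Richter, and Salazar on convex drawings \cite[Section 5]{convex}. They improve a drawing by rerouting one side of a triangle along the other two. The effect can be computed locally once it is known how edges pass through the triangle; in the best case, every edge passing through crosses the side being moved. Their triangles are $3$-cycles, and their purpose is to remove crossings. Our triangles have crossings as corners, and rerouting exchanges two consecutive crossings on an edge. Since the two crossings are consecutive, we are always in the best case, and the rerouting can be carried out by flips.

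Moving edges into place one by one is also the plan of earlier proofs of Theorem \ref{th:gioan}, for example \cite{amrsGioan}. The difficulty is that work done for one edge may be undone for the next. Nor can we just flip each misplaced triangle once: Felsner and Weil \cite{fw} showed that this is not always possible, even for pseudolines. We control the repetition in two ways. The exchanges are grouped so that, within a group, a single edge moves, and it always moves to the same side. Further, an edge that is already in place shields the crossings on one side of it from the work done on the other. In a random order, this shielding makes the total cost small, for the reason that most subtrees of a random search tree are small \cite{sa}.

Section \ref{sec:free} records what flips preserve. Section \ref{sec:reroute} contains the rerouting lemma and the sorting procedure. Theorem \ref{th:main} is proved in Section \ref{sec:random}, and Theorem \ref{th:every} and Corollary \ref{co:gioan} in Section \ref{sec:diameter}. The following table compares the bounds.

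\bigskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
graphs & bounds in \cite{multi} & this work\\
\hline
complete multipartite, $n$ vertices & $\Omega(n^6)$, $O(n^{16})$ & $\Theta(n^6)$\\
\hline
a given connected graph $G$ & --- & $\Theta(t(G))$\\
\hline
\end{tabular}
\end{center}

\section{Free triples and wrong triples}\label{sec:free}

In this section we identify the triples of edges that can take part in a flip. Give each edge an arbitrary direction. The \emph{order on $e$} is the order in which other edges cross $e$, from its tail to its head.

Suppose $e,f,g$ cross pairwise. Each of them has a segment joining its crossings with the other two, and these three segments form a simple closed curve.

\begin{definition}
The triple $\{e,f,g\}$ is \emph{free} if this curve bounds a closed disc that contains no vertex. Such a disc is unique, and we call it the \emph{triangle} of the triple. The three segments are its \emph{$e$-side}, \emph{$f$-side}, and \emph{$g$-side}.
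\end{definition}

\begin{observation}\label{obs:triangle}
Let $\Delta$ be the triangle of a free triple $\{e,f,g\}$. None of $e,f,g$ meets the interior of $\Delta$. Any other edge that meets $\Delta$ does so in one arc, joining two different sides.
\end{observation}

\begin{proof}
The edge $e$ meets the boundary of $\Delta$ only in the $e$-side, because it crosses each of $f$ and $g$ only once. Each of the two remaining pieces of $e$ ends at a vertex, and so lies outside $\Delta$. The same holds for $f$ and $g$. Any other edge has both ends outside $\Delta$, so it crosses the boundary an even number of times. It crosses each side at most once, so this number is $0$ or $2$.
\end{proof}

Thus the triangle of a free triple containing $f$ lies either to the left or to the right of $f$, along its $f$-side.

\begin{observation}\label{obs:flip}
Consider a flip at a triple $\tau$.
\begin{enumerate}
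\item\label{it:orders} On each edge of $\tau$, the other two edges of $\tau$ are exchanged. No other pair changes its order on any edge.
\item\label{it:free} The free triples are the same before and after the flip.
\item\label{it:side} For each edge $f$ of $\tau$, the triangle of $\tau$ moves to the other side of $f$. The triangle of any other free triple stays on the same side of each of its three edges.
\end{enumerate}
\end{observation}

\begin{proof}
The flip takes place in a small disc that contains no vertex and meets only the edges of $\tau$. The statements about $\tau$ are read off from this disc. Any other triple has at most two edges meeting the disc, so the drawing of its three edges changes only by an isotopy of the sphere that fixes the vertices.
\end{proof}

From now on we fix a target drawing $D'$, and every drawing considered is equivalent to it. A triple $\{e,f,g\}$ is \emph{wrong} in a drawing $D$ if $f$ and $g$ both cross $e$, and their order on $e$ in $D$ is the opposite of their order in $D'$. The next lemma shows, in particular, that it does not matter which edge of the triple is called $e$.

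\begin{lemma}\label{lm:wrong}
Let $D$ be equivalent to $D'$.
\begin{enumerate}
\item\label{it:wrongfree} Every wrong triple is free. On each of its edges, the other two have opposite orders in $D$ and $D'$.
\item\label{it:nowrong} If there is no wrong triple, then $\dist(D,D')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a sequence of flips from $D$ to $D'$. By Observation \ref{obs:flip} (\ref{it:orders}), the order of $f$ and $g$ on $e$ differs in the two drawings precisely when $\{e,f,g\}$ is flipped an odd number of times. This condition is symmetric in the three edges. A triple is free at the moment it is flipped, so it is free throughout by Observation \ref{obs:flip} (\ref{it:free}). This proves (\ref{it:wrongfree}).

For (\ref{it:nowrong}), replace every crossing by a vertex of degree four. The orders on all the edges agree, so $D$ and $D'$ give embeddings of the same connected graph. These embeddings have the same rotations, so they differ by an orientation-preserving homeomorphism.
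\end{proof}

\section{Rerouting and sorting}\label{sec:reroute}

Here we show how to correct the order on one edge. The basic step reroutes an edge $f$ along the other two sides of a triangle. The search for a triangular face in its proof is the classical sweeping argument for curves that pairwise cross at most once; compare Snoeyink and Hershberger \cite{sh}.

\begin{lemma}[Rerouting Lemma]\label{lm:reroute}
Let $\{e,f,g\}$ be a free triple with triangle $\Delta$, and suppose $f$ and $g$ are consecutive in the order on $e$. Then there is a sequence of flips with the following properties.
\begin{enumerate}
\item\label{it:swap} It exchanges $f$ and $g$ on $e$, and makes no other change to the order on $e$.
\item\label{it:who} Every flip is at a triple $\{f,h,h'\}$ such that, at the start of the sequence, $h$ and $h'$ both meet the closed $f$-side of $\Delta$.
\item\label{it:direction} Just before each flip, the triangle being flipped lies on the side of $f$ on which $\Delta$ lies at the start.
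\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of crossings in $\Delta$ that are not on $f$. Call an edge a \emph{chord} if it meets the interior of $\Delta$. If there is no chord, then $\Delta$ is a face and we flip it. So assume there is a chord.

No edge crosses the interior of the $e$-side. By Observation \ref{obs:triangle}, every chord therefore runs from the $f$-side to the $g$-side. Follow a chord $h$ into $\Delta$ from $f$, and let $h^*$ be the first edge it crosses. Then $h^*$ is either $g$ or another chord. In both cases $\{f,h,h^*\}$ is free, and its triangle $T_h$ is contained in $\Delta$. Choose $h$ so that the $f$-side of $T_h$ is minimal under inclusion.

\begin{claim}
$T_h$ is a face.
\end{claim}

Suppose instead that an edge $k$ meets the interior of $T_h$. Then $k$ is a chord. No edge crosses the interior of the $h$-side of $T_h$, so Observation \ref{obs:triangle} shows that $k$ runs from the $f$-side of $T_h$ to its $h^*$-side. Hence $k^*$ is either $h^*$ or another edge meeting the interior of $T_h$. In the latter case, $k^*$ also crosses the interior of the $f$-side of $T_h$. In both cases the $f$-side of $T_k$ is properly contained in that of $T_h$. This contradicts the choice of $h$ and proves the claim.

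Flip $T_h$ by moving $f$ across the crossing of $h$ and $h^*$. This flip satisfies (\ref{it:who}) and (\ref{it:direction}). It does not involve $e$, so the order on $e$ is unchanged. The new triangle of $\{e,f,g\}$ is obtained from $\Delta$ by removing a small neighbourhood of $T_h$. It lies on the same side of $f$, no new edge meets its $f$-side, and it contains one fewer crossing off $f$. The induction hypothesis provides the rest of the sequence.
\end{proof}

Say that an edge is \emph{settled} if it belongs to no wrong triple. By Lemma \ref{lm:wrong}, this is the same as saying that the order on it agrees with $D'$.

For edges $e,h,h'$ crossing $f$, not necessarily distinct, let $I_f(e,h,h')$ be the shortest interval containing all three in the order on $f$ \emph{in the target drawing $D'$}. It is a set of edges, and it does not depend on the current drawing.

\begin{lemma}\label{lm:settle}
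Let $Z$ be a set of settled edges and let $e\notin Z$. There is a sequence of flips, none involving an edge of $Z$, after which $e$ is settled. Its length is at most the number of pairs $(f,\{h,h'\})$ such that $f$ crosses $e$, the triple $\{f,h,h'\}$ is free, and $I_f(e,h,h')\cap Z=\varnothing$.
\end{lemma}

\begin{proof}
\setcounter{claim}{0}
Let $f_1,\dots,f_c$ be the order on $e$ in $D'$. For $j=1,\dots,c$ in turn, we bring $f=f_j$ to position $j$ on $e$; call this the \emph{round of $f$}. At the start of the round, $f_1,\dots,f_{j-1}$ occupy the first $j-1$ positions. So long as $f$ is not in position $j$, its predecessor $g$ on $e$ comes after $f$ in $D'$. The triple $\{e,f,g\}$ is then wrong, and hence free. We apply the Rerouting Lemma to its triangle $\Delta$, moving $f$ one place towards the tail of $e$. After the last round, $e$ is settled.

\begin{claim}
No flip involves an edge of $Z$. If $\{f,h,h'\}$ is flipped in the round of $f$, then $I_f(e,h,h')\cap Z=\varnothing$.
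\end{claim}

Consider one application of the Rerouting Lemma. Inductively, the edges of $Z$ are settled when it starts. Let $z\in Z$. Since $\{e,f,g\}$ is wrong, $z$ is none of these three edges. Suppose $z$ crosses the $f$-side of $\Delta$, so that it lies between $e$ and $g$ on $f$. The order of $e$ and $g$ on $f$ is reversed in $D'$. Therefore so is the order of $z$ and $e$, or that of $z$ and $g$. This puts $z$ in a wrong triple, a contradiction.

Thus $z$ does not meet the closed $f$-side of $\Delta$. By Lemma \ref{lm:reroute} (\ref{it:who}), it takes part in none of the flips. Now let $\{f,h,h'\}$ be one of the flips, and suppose $z$ crosses $f$. At the start of the application, $e$, $h$, and $h'$ all meet the $f$-side of $\Delta$. Hence $z$ comes before all of them or after all of them on $f$. As $z$ is settled, the same is true in $D'$. So $z\notin I_f(e,h,h')$, and the claim follows.

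\begin{claim}
No triple is flipped twice in one round.
\end{claim}

In the round of $f$, the $e$-side of each triangle $\Delta$ leaves $f$ in the direction of the tail of $e$. Flips preserve the rotation at the crossing of $e$ and $f$. Consequently, all these triangles lie on the same side of $f$, say the left. By Lemma \ref{lm:reroute} (\ref{it:direction}), every flip in the round is at a triangle lying to the left of $f$. By Observation \ref{obs:flip} (\ref{it:side}), that triangle moves to the right of $f$, and flips at other triples leave it there. It is therefore not flipped again in this round.

\medskip
Assign the pair $(f,\{h,h'\})$ to the flip at $\{f,h,h'\}$ in the round of $f$. The two claims show that this is an injection into the set of pairs in the statement.
\end{proof}

\section{Settling the edges in a random order}\label{sec:random}

We now apply Lemma \ref{lm:settle} to every edge. Its bound depends only on $D'$ and on the order in which the edges are treated. This allows us to average over orders without following the intermediate drawings.

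For a positive weight function $w$ on the edges and a set $I$ of edges, write $w(I)$ for the total weight of $I$.

\begin{lemma}\label{lm:weights}
Let $D$ and $D'$ be equivalent drawings of a connected graph, and let $w$ be any positive weight function. Then
\[
\dist(D,D')\le \sum_{f}\ \sum_{\{h,h'\}}\ \sum_{e}\ \frac{w(e)}{w(I_f(e,h,h'))},
\]
where $f$ ranges over all edges, $\{h,h'\}$ over the pairs for which $\{f,h,h'\}$ is free, and $e$ over the edges crossing $f$.
\end{lemma}

\begin{proof}
Give each edge $e$ an independent exponential random variable of rate $w(e)$, and order the edges by increasing value. For any set $I$ containing $e$, the probability that $e$ comes first among the members of $I$ is $w(e)/w(I)$.

Apply Lemma \ref{lm:settle} to the edges in this order, with $Z$ the set of earlier edges. These stay settled, since they take part in no further flips. At the end there is no wrong triple, so we have reached $D'$ by Lemma \ref{lm:wrong} (\ref{it:nowrong}).

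The total number of flips is at most the number of choices of $f$, $\{h,h'\}$, and $e$ as in the statement for which $e$ comes first in $I_f(e,h,h')$. The expectation of this number is the displayed sum, and some order does at least as well as the expectation.
\end{proof}

Equal weights already give the first main result.

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $w=1$ in Lemma \ref{lm:weights} and fix $f$. The order on $f$ has $\binom{c(f)}2$ intervals with at least two members. Let $I$ be one of them, with $\ell$ members. We count the choices of $e$ and of $\{h,h'\}$, with $h\ne h'$, for which $I_f(e,h,h')=I$.

If $e$ is not an end of $I$, then $h$ and $h'$ are its two ends; this gives $\ell-2$ choices. If $e$ is one of the two ends, then the pair consists of the other end and one of the remaining $\ell-1$ members; this gives $2(\ell-1)$ choices. There are $3\ell-4$ choices altogether, and each contributes at most $1/\ell$ to the sum. Hence $I$ contributes less than $3$, and $f$ contributes at most $3\binom{c(f)}2$.
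\end{proof}

\section{The flip diameter of a graph}\label{sec:diameter}

This section is devoted to Theorem \ref{th:every} and Corollary \ref{co:gioan}. We start with the lower bound. It uses the natural example for the $\Omega(n^6)$ bound (compare \cite{multi}), in which one bundle of edges is moved across the intersection of two others.

\begin{lemma}\label{lm:lower}
Let $G$ be a connected graph and let $V_1,\dots,V_6$ be a partition of its vertices, with empty parts allowed. For $i=1,2,3$, let $b_i$ be the number of edges between $V_i$ and $V_{i+3}$. Then $\fd(G)\ge b_1b_2b_3$.
\end{lemma}

\begin{proof}
Inscribe a regular hexagon $p_1\cdots p_6$ in a circle. Make two perturbed hexagons by moving $p_1$ slightly along the circle, once in each direction. The diagonals $p_2p_5$ and $p_3p_6$ cross $p_1p_4$ in opposite orders in these two hexagons.

In each hexagon, place the vertices of $V_i$ on a very short arc of the circle around $p_i$. Use the same cyclic order of all the vertices both times, and choose the positions so that no three straight segments between vertices cross at a point.

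The two resulting straight-line drawings of the complete graph have the same rotations, so they are equivalent by Theorem \ref{th:gioan}. Their restrictions $D$ and $D'$ to $G$ are equivalent too. Indeed, a flip in the complete graph is either a flip in $G$ or changes the drawing of $G$ only by a homeomorphism.

Any triple consisting of one edge between $V_i$ and $V_{i+3}$ for each $i=1,2,3$ is wrong in $D$. By Observation \ref{obs:flip} (\ref{it:orders}), each such triple must be flipped at least once.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:gioan}]
In a drawing of $K_n$, each $K_4$ has at most one crossing. Therefore $\sum_f c(f)\le 2\binom n4$. Also $c(f)\le\binom{n-2}2$ for every edge $f$. Theorems \ref{th:gioan} and \ref{th:main} now give at most $3\binom{n-2}2\binom n4\le n^6/16$ flips. Lemma \ref{lm:lower}, with six parts of size at least $\lfloor n/6\rfloor$, gives the lower bound.

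For any connected graph with $n$ vertices and $m$ edges, the bound in Theorem \ref{th:main} is at most $3m^3/2\le 3n^6/16$. This proves the second statement.
\end{proof}

Theorem \ref{th:main} is not enough for the upper bound in Theorem \ref{th:every}. If almost all edges are incident with one of two vertices, then $t(G)$ is much smaller than $m^3$. The next lemma shows that this is the only way in which it can be.

Let $G$ have $m$ edges. Choose a vertex $u_1$ of maximum degree in $G$ and a vertex $u_2$ of maximum degree in $G-u_1$. Let $m_1$ and $m_2$ be the numbers of edges of $G-u_1$ and $G-u_1-u_2$, respectively.

\begin{lemma}\label{lm:count}
If $t(G)\ge1$, then $m\,m_1m_2\le 7650\,t(G)$.
\end{lemma}

\begin{proof}
Suppose a graph has $q$ edges and a vertex $u$ of maximum degree $d$, and let $X$ be a set of $s$ vertices other than $u$. The number of edges with no end in $X$ is at least $d-s$, and also at least $q-sd$. Taking a weighted average of the two bounds, it is at least $(q-s^2)/(s+1)$.

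If $m\le16$, then $m\,m_1m_2\le 16^3$ and we are done. So assume $m\ge17$. By the first paragraph, any two disjoint edges of $G-u_1$ extend to at least $(m-16)/5\ge m/85$ matchings of size three. Since $t(G)\ge1$, there are two such edges. If $m_1\le4$, this gives $m\,m_1m_2\le16m\le1360\,t(G)$.

Finally, suppose $m_1\ge5$. Each of the $m_2$ edges of $G-u_1-u_2$ is disjoint from at least $(m_1-4)/3\ge m_1/15$ edges of $G-u_1$. Extending these pairs as above produces each matching at most six times. Hence $6\,t(G)\ge m_2\cdot(m_1/15)\cdot(m/85)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:every}]
\setcounter{claim}{0}
For the lower bound, put each vertex into one of $V_1,\dots,V_6$ uniformly and independently. A given matching of size three is counted by $b_1b_2b_3$ with probability $3!\cdot2^3/6^6=1/972$. Thus some partition has $b_1b_2b_3\ge t(G)/972$, and Lemma \ref{lm:lower} applies.

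We turn to the upper bound. If $t(G)=0$, no flip is possible, so assume $t(G)\ge1$. Let $E_1$ be the set of edges incident with $u_1$, let $E_2$ be the set of other edges incident with $u_2$, and let $E_3$ be the set of remaining edges. Then $|E_1|\le m$, $|E_2|\le m_1$, and $|E_3|=m_2$. Give each edge of $E_i$ the weight $1/|E_i|$. The total weight is at most $3$.

Let $D$ and $D'$ be equivalent drawings of $G$. For distinct edges $h,h'$ crossing $f$, let $\sigma(f,h,h')$ denote the innermost sum in Lemma \ref{lm:weights}. Let $J=I_f(h,h,h')$ be the interval from $h$ to $h'$ in the order on $f$ in $D'$.

\begin{claim}
$\sigma(f,h,h')\le 1+2\ln\bigl(3/w(J)\bigr)$.
\end{claim}

The edges $e\in J$ contribute exactly $1$. The edges on one side of $J$ give nested intervals $J=I_0\subset I_1\subset I_2\subset\cdots$, each obtained from the previous one by adding one edge. The $j$th of these edges contributes
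\[
\frac{w(I_j)-w(I_{j-1})}{w(I_j)}\le\ln\frac{w(I_j)}{w(I_{j-1})}.
\]
These bounds telescope to at most $\ln(3/w(J))$. There are two sides, and the claim follows.

\begin{claim}
Fix $f$, $h'$, and $i$. The sum of $\sigma(f,h,h')$ over all $h\in E_i\setminus\{h'\}$ that cross $f$ is at most $10\,|E_i|$.
\end{claim}

Put $N=|E_i|$; we may assume $N\ge1$. If $h$ is the $j$th member of $E_i$ on one side of $h'$, then $w(J)\ge j/N$. Using the first claim and $N^N/N!\le\exp(N)$, the sum is at most
\[
N+4\sum_{j=1}^{N}\ln\frac{3N}{j}\ \le\ N+4N(1+\ln3)\ \le\ 10N,
\]
as claimed.

\medskip
A free triple is a matching, so it has at most one edge in $E_1$ and at most one in $E_2$. This leaves $13$ possibilities for the ordered triple of classes containing $f$, $h'$, and $h$. For each of them, the product of the three class sizes is at most $m\,m_1m_2$. The second claim and Lemmas \ref{lm:weights} and \ref{lm:count} now give
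\[
\dist(D,D')\le130\,m\,m_1m_2\le130\cdot7650\,t(G)\le10^6\,t(G).\qedhere
\]
\end{proof}

\section{Questions and Conjectures}\label{sec:future}

The order of magnitude of $\fd(G)$ is now known, but several finer problems remain.

\begin{enumerate}
\item The constants in Corollary \ref{co:gioan} are far apart.

\begin{question}
Does $\fd(K_n)/n^6$ converge, and if so, to what value? Is the maximum attained by drawings in which an $n$-cycle bounds a face?
\end{question}

\item Theorem \ref{th:every} concerns the worst equivalence class of drawings of a graph. Within a single class, only the free triples can be flipped, and there may be far fewer than $t(G)$ of them.

\begin{conjecture}
There is an absolute constant $C$ such that, for any two equivalent drawings, $\dist(D,D')$ is at most $C$ times the number of free triples.
\end{conjecture}

\item The number of wrong triples is a lower bound for $\dist(D,D')$, and it is easy to compute. It is not always attained \cite{fw}.

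\begin{question}
Is $\dist(D,D')$ at most a constant times the number of wrong triples?
\end{question}
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{multi}
O.~Aichholzer, M.-K.~Chiu, H.\,P.~Hoang, M.~Hoffmann, J.~Kyn\v{c}l, Y.~Maus, B.~Vogtenhuber, and A.~Weinberger,
Drawings of complete multipartite graphs up to triangle flips,
\emph{Proc.\ 39th International Symposium on Computational Geometry (SoCG 2023)}, LIPIcs 258, Article 6.

\bibitem{amrsGioan}
A.~Arroyo, D.~McQuillan, R.\,B.~Richter, and G.~Salazar,
Drawings of $K_n$ with the same rotation scheme are the same up to triangle-flips (Gioan's theorem),
\emph{Australas.\ J.\ Combin.} 67 (2017), 131--144.

\bibitem{convex}
A.~Arroyo, D.~McQuillan, R.\,B.~Richter, and G.~Salazar,
Convex drawings of the complete graph: topology meets geometry,
arXiv:1712.06380 (2017).

\bibitem{fw}
S.~Felsner and H.~Weil,
A theorem on higher Bruhat orders,
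\emph{Discrete Comput.\ Geom.} 23 (2000), 121--127.

\bibitem{gioan}
E.~Gioan,
Complete graph drawings up to triangle mutations,
\emph{Discrete Comput.\ Geom.} 67 (2022), 985--1022.

\bibitem{ringel}
G.~Ringel,
Teilungen der Ebene durch Geraden oder topologische Geraden,
\emph{Math.\ Z.} 64 (1956), 79--102.

\bibitem{schaefer}
M.~Schaefer,
Taking a detour; or, Gioan's theorem, and pseudolinear drawings of complete graphs,
\emph{Discrete Comput.\ Geom.} 66 (2021), 12--31.

\bibitem{sa}
R.~Seidel and C.\,R.~Aragon,
Randomized search trees,
\emph{Algorithmica} 16 (1996), 464--497.

\bibitem{sh}
J.~Snoeyink and J.~Hershberger,
Sweeping arrangements of curves,
in \emph{Discrete and Computational Geometry: Papers from the DIMACS Special Year}, American Mathematical Society, 1991, 309--349.

\end{thebibliography}

\end{document}
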